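\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Planar Jacobians, enclosed area and BMO]{A BMO estimate for planar Jacobians and for the area enclosed by a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that maps $g$ from a planar domain to $\R^2$ satisfy
\[
\Big|\int\psi\,\det\nabla g\Big|\le C\,\|g\|_{\BMO}\,\|\nabla g\|_{L^1}\,\|\nabla\psi\|_{L^\infty}
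\]
for all test functions $\psi$, with an absolute constant $C$. The corresponding estimate in dimension $N\ge3$ is due to Brezis and Nguyen, whose work left the planar case open. It follows that the distributional Jacobian is well defined on $W^{1,1}\cap\BMO$. We also prove that the area enclosed by a closed curve $\gamma$, counted with multiplicity, satisfies
\[
\int_{\R^2}|\ind(\gamma,z)|\,dz\le C\,\|\gamma\|_{\BMO}\,\mathrm{length}(\gamma).
\]
We show that these bounds have the correct order, and that the estimate of Brezis and Nguyen for the difference of two Jacobians holds in the plane only after a second term is added.
\end{abstract}

\maketitle

\section{Introduction}

All cubes in $\R^d$ have sides parallel to the axes. We write $\ell(Q)$ for the side of a cube $Q$, $tQ$ for the concentric cube of side $t\ell(Q)$, and $u_Q$ for the mean of a function $u$ over $Q$. For an open set $\Omega\subset\R^d$ the BMO seminorm is
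\[
[u]_\Omega=\sup_{Q\subset\Omega}\frac1{|Q|}\int_Q|u-u_Q| ,
\]
and the subscript is dropped when $\Omega=\R^d$. The compactly supported Lipschitz functions form the space $\Lip_c$. The norm of $L^p$ is $\|\cdot\|_p$, and $A\lesssim B$ means that $A\le CB$ with a constant depending only on the dimensions involved. For $a,b\in\R^2$ we put $a\wedge b=a_1b_2-a_2b_1$.

The Jacobian of a planar map $g=(g_1,g_2)$ is $\det\nabla g=\nabla g_1\wedge\nabla g_2$. For locally Lipschitz $h,k$ and $\psi\in C^1_c$, integration by parts gives
\begin{equation}\label{eq:parts}
\int\psi\,\nabla h\wedge\nabla k=\int h\,\nabla k\wedge\nabla\psi .
\end{equation}
The right-hand side defines the distributional Jacobian $\Det\nabla g$ of a map $g\in W^{1,1}\cap L^\infty$, see \cite{Ba}, and shows that
\[
|\langle\Det\nabla g,\psi\rangle|\le\|g\|_\infty\|\nabla g\|_1\|\nabla\psi\|_\infty .
\]
This article decides whether $\|g\|_\infty$ can be replaced here by $[g]$.

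In higher dimensions the answer is known. For $N\ge3$ and maps $f,g$ from a bounded Lipschitz domain of $\R^N$ to $\R^N$, Brezis and Nguyen \cite{BN} proved that
\begin{equation}\label{eq:BN}
|\langle\Det\nabla f-\Det\nabla g,\psi\rangle|\le C\|f-g\|_{\BMO}\big(\|\nabla f\|_{N-1}+\|\nabla g\|_{N-1}\big)^{N-1}\|\nabla\psi\|_\infty .
\end{equation}
Two tools are available when $N\ge3$. One is the Hardy space estimate of Coifman, Lions, Meyer and Semmes \cite{CLMS}. The other is the continuity of the Jacobian on $W^{1-1/N,N}$, also proved in \cite{BN}, together with the inclusion of $W^{1,N-1}\cap\BMO$ in that space; see \cite{VS} for inequalities of this kind. For $N=2$ the first tool would be needed at an endpoint where it is false. The second fails because even $W^{1,1}\cap L^\infty$ is not contained in $H^{1/2}$ \cite{BM}. Moreover $g_1\nabla g_2$ need not be locally integrable for $g\in W^{1,1}\cap\BMO$, so \eqref{eq:parts} does not define a Jacobian for such maps. The problem of defining and estimating it was left open by \cite{BN}, and we know of no later solution. Our main result solves it.

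\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be open and let $\psi\in C^1_c(\Omega)$. The following statements hold with absolute constants.
\begin{enumerate}
\item For $g\in C^1(\Omega,\R^2)$ we have
\begin{equation}\label{eq:main}
\Big|\int_\Omega\psi\,\det\nabla g\Big|\lesssim[g]_\Omega\,\|\nabla g\|_{L^1(\Omega)}\,\|\nabla\psi\|_\infty .
\end{equation}
\item Let $g\in W^{1,1}\cap\BMO(\Omega,\R^2)$ and let $g^\varepsilon$ be its mollifications. The limit
\[
\langle\Det\nabla g,\psi\rangle:=\lim_{\varepsilon\to0}\int\psi\,\det\nabla g^\varepsilon
\]
exists and obeys the bound \eqref{eq:main}. For bounded $g$ it is the usual distributional Jacobian. If $g^{(n)}\to g$ in $W^{1,1}$ and $\sup_n[g^{(n)}]_\Omega<\infty$, then $\langle\Det\nabla g^{(n)},\psi\rangle\to\langle\Det\nabla g,\psi\rangle$ uniformly for $\|\nabla\psi\|_\infty\le1$.
\item For $f,g\in W^{1,1}\cap\BMO(\Omega,\R^2)$ and $\|\nabla\psi\|_\infty\le1$ we have
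\[
|\langle\Det\nabla f-\Det\nabla g,\psi\rangle|\lesssim[f-g]_\Omega\|\nabla(f+g)\|_1+[f+g]_\Omega\|\nabla(f-g)\|_1 .
\]
\end{enumerate}
\end{thm}

In particular, if $g^{(n)}$ is bounded in $W^{1,1}$ and tends to zero in BMO, then $\Det\nabla g^{(n)}\to0$. The second term in (3) cannot be dropped, so \eqref{eq:BN} itself is false for $N=2$.

The one-dimensional counterpart of Theorem~\ref{main} is an isoperimetric inequality. We regard a closed curve as a $1$-periodic function on $\R$ and write $\ind(\gamma,z)$ for its winding number about $z$.

\begin{thm}\label{curve}
Every closed Lipschitz curve $\gamma$ in $\R^2$ satisfies
\[
\int_{\R^2}|\ind(\gamma,z)|\,dz\lesssim[\gamma]\,\mathrm{length}(\gamma).
\]
\end{thm}

The elementary bound has the diameter of $\gamma$ in place of $[\gamma]$, and the diameter can be arbitrarily larger.

Both theorems rest on a decomposition of scalar functions, valid in every dimension. After removing from $u$ a bounded function of size $[u]$, what remains satisfies the interpolation inequality in $H^{1/2}$ that fails for $u$; see Corollary~\ref{GN}. To construct the remainder we follow the means of $u$ along nested dyadic cubes. If the mean changes by a large multiple of $[u]$, then some level set of $u$ passes from high density to very low density on the way. A level set cannot do this across a flat piece of its boundary. It has to be thin, in the sense that many lines cut it in short chords, and the chords can be counted by the variation of $u$ along lines. This bounds the sum of $\ell(Q)^{d-1}$ over all cubes at which a passage occurs, although these cubes may be nested.

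Several ingredients have classical models. Writing a BMO function as a bounded function plus a sum over stopping cubes goes back to Carleson \cite{Ca}, and averaging over translated grids to Garnett and Jones \cite{GJ}. Our bound for the stopping cubes is a form of Gustin's boxing inequality \cite{Gu} without disjointness. Summing over scales by counting intervals on lines is an idea used by Cheeger, Kleiner and Naor \cite{CKN}.

Section~\ref{sec:upper} contains the decomposition and the proofs of both theorems. In Section~\ref{sec:lower} we show that the bounds have the correct order, that the second term in Theorem~\ref{main}(3) is needed, and that no integrability condition can take the place of BMO.

\section{Upper estimates}\label{sec:upper}

All our upper bounds are derived from the following proposition.

\begin{prop}\label{decomp}
Let $d\ge1$ and $u\in\Lip_c(\R^d,\R^m)$. There are an integer $J\ge1$ and functions $b,v_j\in\Lip_c(\R^d,\R^m)$, $-J\le j<J$, such that $u=b+\sum_jv_j$ and
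\begin{enumerate}
\item $\|b\|_\infty\lesssim[u]$;
\item $\|v_j\|_\infty+2^j\|\nabla v_j\|_\infty\lesssim[u]$ for every $j$;
\item $\sum_j\big(2^{-j}\|v_j\|_1+\|\nabla v_j\|_1\big)\lesssim\|\nabla u\|_1$.
\end{enumerate}
\end{prop}

The key step is a geometric lemma. Let $\sigma$ be the normalized measure on the sphere $S^{d-1}$, with $S^0=\{\pm1\}$. Let $H\subset\R^d$ be open. For $y\in H$ and $\theta\in S^{d-1}$ let $c(y,\theta)\in(0,\infty]$ be the length of the component of $H\cap(y+\R\theta)$ that contains $y$. This function is lower semicontinuous. With the convention $1/\infty=0$ we set
\[
P(H)=\int_{S^{d-1}}\int_H\frac{dy}{c(y,\theta)}\,d\sigma(\theta).
\]
By a \emph{grid} we mean the family of cubes $\tau+2^j(n+[0,1)^d)$, $j\in\Z$, $n\in\Z^d$, for a fixed $\tau\in\R^d$. The parent of a cube $Q$ in its grid is $\widehat Q$. Let $\omega_d$ be the volume of the unit ball, and put
\[
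\delta=2^{-d-2}\omega_d\le\tfrac14 .
\]
We call $Q$ \emph{light} for $H$ if $|H\cap3Q|\le\delta|Q|$, and \emph{heavy} otherwise. A \emph{transition cube} for $H$ is a heavy cube whose parent is light.

\begin{lem}\label{chords}
For every open set $H$ and every grid, the transition cubes for $H$ satisfy
\[
\sum_Q\ell(Q)^{d-1}\lesssim P(H).
\]
\end{lem}

\begin{proof}
Let $Q$ be a transition cube of side $\ell$ and let $y\in H\cap3Q$. The ball $B(y,\ell)$ lies in $5Q\subset3\widehat Q$. Since $\widehat Q$ is light,
\[
|H\cap B(y,\ell)|\le\delta\,2^d\ell^d=\tfrac14|B(y,\ell)| .
\]
By integration in polar coordinates, the directions $\theta$ for which the whole segment $\{y+t\theta:0\le t<\ell\}$ lies in $H$ have measure at most $1/4$. If neither $\theta$ nor $-\theta$ is such a direction, then $c(y,\theta)\le2\ell$. Hence $\sigma\{\theta:c(y,\theta)\le2\ell\}\ge1/2$. Since $Q$ is heavy, we get
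\[
\ell^{d-1}\le\frac{|H\cap3Q|}{\delta\ell}\le\frac2\delta\int_{S^{d-1}}\int_{H\cap3Q}\frac{\mathbf 1_{\{c(y,\theta)\le2\ell\}}}{\ell}\,dy\,d\sigma(\theta).
\]
We sum over $Q$. For each side $\ell=2^j$ a point $y$ belongs to at most $3^d$ of the cubes $3Q$, and the sum of $2^{-j}$ over all $j$ with $2^{j+1}\ge c$ is at most $4/c$. The total is therefore at most $8\cdot3^d\delta^{-1}P(H)$.
\end{proof}

We shall apply the lemma to the level sets of a real function $u\in\Lip_c(\R^d)$. Put
\[
P_u(s)=P(\{u>s\})+P(\{u<s\}).
\]
For a line $\Lambda$ of direction $\theta$, the integral of $1/c(\cdot,\theta)$ over $H\cap\Lambda$ is the number of bounded components of $H\cap\Lambda$. If $H$ is $\{u>s\}$ or $\{u<s\}$, the right endpoints of these components are distinct points at which $u=s$. Banach's indicatrix formula states that
\[
\int_\R\#\{y\in\Lambda:u(y)=s\}\,ds=\int_\Lambda|\partial_\theta u| .
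\]
Integrating over all lines of direction $\theta$, and then over $\theta$, we obtain
\begin{equation}\label{eq:coarea}
\int_\R P_u(s)\,ds\le2\|\nabla u\|_1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{decomp}]
Treating each component separately, we may assume that $u$ is real and not identically zero. We set
\[
\lambda=3^d(1+3^d)\,\delta^{-1}[u]>0 .
\]
We choose $J$ so large that $2^{-Jd}\|u\|_1\le\lambda$ and that $u$ varies by at most $\lambda$ on every cube of side $2^{-J}$. The proof has four steps.

\medskip
\noindent\textbf{Step 1.} \textit{The stopping cubes.}
For each $k\in\Z$ choose $s_k\in[k\lambda,(k+1)\lambda]$ such that $P_u(s_k)$ is at most the mean of $P_u$ over this interval. By \eqref{eq:coarea}, $\sum_kP_u(s_k)\le2\|\nabla u\|_1/\lambda$.

Fix a grid. Let $\cS$ consist of its cubes $Q$ with $2^{-J}\le\ell(Q)<2^J$ that are transition cubes for at least one of the sets $\{u>s_k\}$, $\{u<s_k\}$. Lemma~\ref{chords} gives
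\begin{equation}\label{eq:packing}
\lambda\sum_{Q\in\cS}\ell(Q)^{d-1}\lesssim\|\nabla u\|_1 .
\end{equation}
If $Q\in\cS$, then $u$ is not constant on $3\widehat Q$. Hence $\cS$ is finite, and its cubes lie in a bounded set that does not depend on the grid.

\medskip
\noindent\textbf{Step 2.} \textit{The means between two stopping cubes.}
Let $Q\subset R$ be cubes of the grid with sides between $2^{-J}$ and $2^J$. Suppose that no cube $Q'$ with $Q\subset Q'\subsetneq R$ belongs to $\cS$. We claim that
\begin{equation}\label{eq:means}
|u_Q-u_R|\le4\lambda .
\end{equation}
Assume that $u_Q-u_R>4\lambda$. Then $u_R+\lambda\le s_k\le u_Q-\lambda$ for some $k$. Let $H=\{u>s_k\}$. By Chebyshev's inequality,
\[
|Q\setminus H|\le\lambda^{-1}[u]\,|Q|\le\tfrac12|Q| ,
\]
so $Q$ is heavy for $H$. On the other hand $|u_{3R}-u_R|\le3^d[u]$, and thus
\[
|H\cap3R|\le\frac1\lambda\int_{3R}|u-u_R|\le\frac{3^d(1+3^d)[u]}{\lambda}\,|R|=\delta|R| .
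\]
So $R$ is light. Some cube $Q'$ with $Q\subset Q'\subsetneq R$ is then heavy and has a light parent, contrary to our hypothesis. If $u_Q-u_R<-4\lambda$, we argue in the same way with a set $\{u<s_k\}$. This proves \eqref{eq:means}.

\medskip
\noindent\textbf{Step 3.} \textit{Approximation by a step function.}
Let $\cS'$ be $\cS$ together with all cubes of the grid of side $2^J$. Put $m_Q=u_Q$ for $Q\in\cS$, and $m_Q=0$ if $\ell(Q)=2^J$. By the choice of $J$ we have $|m_Q-u_Q|\le\lambda$ for all $Q\in\cS'$.

For $Q\in\cS$ let $Q^*$ be the smallest cube of $\cS'$ that strictly contains $Q$, and put $c_Q=m_Q-m_{Q^*}$. Estimate \eqref{eq:means} applies to $\widehat Q\subset Q^*$, and $|u_Q-u_{\widehat Q}|\le2^d[u]\le\lambda$. Therefore
\begin{equation}\label{eq:cQ}
|c_Q|\le|u_Q-u_{\widehat Q}|+|u_{\widehat Q}-u_{Q^*}|+|u_{Q^*}-m_{Q^*}|\le6\lambda .
\end{equation}
Given $x\in\R^d$, let $R$ be the smallest cube of $\cS'$ containing $x$, and let $Q_0$ be the cube of side $2^{-J}$ containing $x$. The sum $\sum_{Q\in\cS}c_Q\mathbf 1_Q(x)$ telescopes to $m_R$. Applying \eqref{eq:means} to $Q_0\subset R$ we find
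\begin{equation}\label{eq:approx}
\Big|u(x)-\sum_{Q\in\cS}c_Q\mathbf 1_Q(x)\Big|\le|u(x)-u_{Q_0}|+|u_{Q_0}-u_R|+|u_R-m_R|\le6\lambda .
\end{equation}

\medskip
\noindent\textbf{Step 4.} \textit{Averaging over the grids.}
We now let $\tau$ run through $T=[0,2^J)^d$. For $Q=\tau+2^j(n+[0,1)^d)$ write $c(\tau,j,n)=c_Q$ if $Q$ belongs to the family $\cS$ of the grid $\tau$, and $c(\tau,j,n)=0$ otherwise. This is a Borel function of $\tau$, because the means and measures used above depend continuously on $\tau$. For $-J\le j<J$ define
\[
v_j(x)=\frac1{|T|}\int_T\sum_{n\in\Z^d}c(\tau,j,n)\,\mathbf 1_{[0,2^j)^d}(x-\tau-2^jn)\,d\tau ,
\]
and put $b=u-\sum_jv_j$. Averaging \eqref{eq:approx} gives $\|b\|_\infty\le6\lambda$, which is (1).

The substitution $y=\tau+2^jn$ shows that $v_j=a_j*\chi_j$, where
\[
\chi_j=2^{-jd}\mathbf 1_{[0,2^j)^d},\qquad a_j(y)=2^{(j-J)d}\sum_{n:\ y-2^jn\in T}c(y-2^jn,j,n).
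\]
The last sum has exactly $2^{(J-j)d}$ terms, so $\|a_j\|_\infty\le6\lambda$ by \eqref{eq:cQ}. By \eqref{eq:cQ} and \eqref{eq:packing},
\[
\sum_j2^{-j}\|a_j\|_1\le\frac1{|T|}\int_T\sum_{j,n}2^{j(d-1)}|c(\tau,j,n)|\,d\tau\lesssim\|\nabla u\|_1 .
\]
Each partial derivative of $\chi_j$ is a measure of total variation $2^{1-j}$. Hence
\[
\|v_j\|_p+2^j\|\nabla v_j\|_p\lesssim\|a_j\|_p\qquad(p=1,\infty).
\]
This proves (2) and (3). The functions $v_j$ have compact support by Step 1, so they and $b$ belong to $\Lip_c$.
\end{proof}

We shall use the proposition in the following form.

\begin{cor}\label{chain}
For $u\in\Lip_c(\R^d,\R^m)$ there are maps $w_0=0,w_1,\dots,w_n=u$ in $\Lip_c(\R^d,\R^m)$ such that
\[
\sum_{i=1}^n\int|w_i-w_{i-1}|\big(|\nabla w_i|+|\nabla w_{i-1}|\big)\lesssim[u]\,\|\nabla u\|_1 .
\]
\end{cor}

\begin{proof}
Put $V_j=\sum_{i\ge j}v_i$ and take the sequence $V_J=0,V_{J-1},\dots,V_{-J},u$. By Proposition~\ref{decomp}(2), $\|\nabla V_j\|_\infty\lesssim2^{-j}[u]$. The step from $V_{j+1}$ to $V_j$ therefore contributes at most a constant times $[u]\,2^{-j}\|v_j\|_1$, and these contributions are summed by (3). The last step contributes at most $\|b\|_\infty(\|\nabla u\|_1+\|\nabla V_{-J}\|_1)$, which is bounded by (1) and (3).
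\end{proof}

To pass from $\R^2$ to an arbitrary open set we need a standard property of cutoff functions.

\begin{lem}\label{cutoff}
Let $Q$ be a closed cube with $4Q\subset\Omega$. Let $\eta$ be supported in $3Q$, with $|\eta|\le1$ and $|\nabla\eta|\lesssim1/\ell(Q)$. Then $[\eta\,(u-u_{4Q})]\lesssim[u]_\Omega$.
\end{lem}

\begin{proof}
By scaling we may take $\ell(Q)=1$. Put $f=u-u_{4Q}$ and let $R$ be a cube of side $r$ that meets $3Q$. If $r\ge1/2$, the mean oscillation of $\eta f$ on $R$ is at most $2|R|^{-1}\int_{4Q}|f|\lesssim[u]_\Omega$. If $r<1/2$, then $R\subset4Q$. Comparing means along an increasing chain of cubes from $R$ to $4Q$, with sides at most doubling at each step, we get $|f_R|\lesssim[u]_\Omega\log(e/r)$. If $x_R$ is the center of $R$, then
\[
\frac1{|R|}\int_R|\eta f-\eta(x_R)f_R|\le[u]_\Omega+|f_R|\sup_R|\eta-\eta(x_R)|\lesssim[u]_\Omega\big(1+r\log(e/r)\big).
\]
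The right-hand side is at most a constant times $[u]_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We assume throughout that $\|\nabla\psi\|_\infty\le1$.

(1) For $f,g\in\Lip_c(\R^2,\R^2)$ we have
\[
\det\nabla f-\det\nabla g=\nabla(f_1-g_1)\wedge\nabla f_2+\nabla g_1\wedge\nabla(f_2-g_2),
\]
and so by \eqref{eq:parts}
\[
\Big|\int\psi\,(\det\nabla f-\det\nabla g)\Big|\le\int|f-g|\big(|\nabla f|+|\nabla g|\big).
\]
Summing this inequality along the sequence of Corollary~\ref{chain} proves \eqref{eq:main} for $\Omega=\R^2$ and $g\in\Lip_c(\R^2,\R^2)$.

Now let $g\in C^1(\Omega,\R^2)$ and let $Q$ be a closed square with $4Q\subset\Omega$. Take a smooth $\eta$ as in Lemma~\ref{cutoff} with $\eta=1$ on $2Q$, and put $G=\eta\,(g-g_{4Q})$. Then $\nabla G=\nabla g$ on $2Q$ and $[G]\lesssim[g]_\Omega$. By Poincar\'e's inequality, $\|\nabla G\|_1\lesssim\int_{4Q}|\nabla g|$. The case already proved gives
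\begin{equation}\label{eq:local}
\Big|\int\zeta\,\det\nabla g\Big|\lesssim[g]_\Omega\,\|\nabla\zeta\|_\infty\int_{4Q}|\nabla g|
\end{equation}
for every $\zeta\in C^1_c$ supported in $2Q$.

If $\Omega=\R^2$, we take $\zeta=\psi$ and $Q$ large. Otherwise we use a Whitney covering \cite[Chapter VI]{St}, subdivided if necessary. It provides a locally finite family of squares $Q_i$ with $4Q_i\subset\Omega$ and $\dist(Q_i,\partial\Omega)\lesssim\ell(Q_i)$, such that the squares $4Q_i$ have bounded overlap. It also provides a smooth partition of unity $\varphi_i$ with $\supp\varphi_i\subset2Q_i$ and $|\nabla\varphi_i|\lesssim1/\ell(Q_i)$. Since $\psi$ vanishes outside $\Omega$, we have $|\psi|\lesssim\ell(Q_i)$ on $2Q_i$, and thus $\|\nabla(\varphi_i\psi)\|_\infty\lesssim1$. Adding the estimates \eqref{eq:local} for $\zeta=\varphi_i\psi$ yields \eqref{eq:main}.

\medskip
(2) Consider the symmetric bilinear form
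\[
D(f,g)=\frac12\int\psi\,\big(\nabla f_1\wedge\nabla g_2+\nabla g_1\wedge\nabla f_2\big)
\]
on $C^1$ maps, for which $D(g,g)=\int\psi\det\nabla g$. By \eqref{eq:parts},
\begin{equation}\label{eq:bounded}
|D(f,p)|\le\|p\|_\infty\|\nabla f\|_1 .
\end{equation}
For any three maps we have
\[
D(f,f)-D(g,g)=D(f-p,f-p)-D(g-p,g-p)+2D(f-g,p).
\]
Let $U\subset\Omega$ be an open set containing $\supp\psi$. By (1) and \eqref{eq:bounded}, with all norms taken over $U$,
\begin{equation}\label{eq:three}
\begin{split}
|D(f,f)-D(g,g)|\lesssim{}&[f-p]_U\|\nabla(f-p)\|_1+[g-p]_U\|\nabla(g-p)\|_1\\
&+\|p\|_\infty\|\nabla(f-g)\|_1 .
\end{split}
\end{equation}

Let $g\in W^{1,1}\cap\BMO$, and take $U$ relatively compact in $\Omega$. For small $\varepsilon$ the map $g^\varepsilon$ is smooth and bounded on $U$, and $[g^\varepsilon]_U\le[g]_\Omega$. Also $g^\varepsilon\to g$ in $W^{1,1}(U)$. We apply \eqref{eq:three} to $g^\varepsilon$ and $g^{\varepsilon'}$, with $p=g^\rho$ for a fixed small $\rho$. This gives
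\[
\limsup_{\varepsilon,\varepsilon'\to0}|D(g^\varepsilon,g^\varepsilon)-D(g^{\varepsilon'},g^{\varepsilon'})|\lesssim[g]_\Omega\|\nabla(g-g^\rho)\|_{L^1(U)} .
\]
The right-hand side tends to zero with $\rho$. Hence the limit in (2) exists, and it inherits \eqref{eq:main}. If $g$ is bounded, then \eqref{eq:parts} and dominated convergence identify the limit as $\int g_1\nabla g_2\wedge\nabla\psi$.

By polarization, $D(f,g):=\lim D(f^\varepsilon,g^\varepsilon)$ is a symmetric bilinear form on $W^{1,1}\cap\BMO$. It satisfies \eqref{eq:bounded} when $p$ is bounded, and therefore \eqref{eq:three} with $U=\Omega$. Let $g^{(n)}\to g$ as in the statement, and let $p$ be obtained by truncating both components of $g$ at $\pm M$. Then $[p]_\Omega\le2[g]_\Omega$, and \eqref{eq:three} gives
\[
\limsup_{n\to\infty}\ \sup_\psi|D(g^{(n)},g^{(n)})-D(g,g)|\lesssim\Big([g]_\Omega+\sup_n[g^{(n)}]_\Omega\Big)\|\nabla(g-p)\|_1 .
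\]
The right-hand side tends to zero as $M\to\infty$.

\medskip
(3) For $F,G\in W^{1,1}\cap\BMO$ and $t>0$, polarization and (2) yield
\[
|D(F,G)|=|D(tF,t^{-1}G)|\lesssim\big(t[F]_\Omega+t^{-1}[G]_\Omega\big)\big(t\|\nabla F\|_1+t^{-1}\|\nabla G\|_1\big).
\]
If one of the two seminorms vanishes, the corresponding map is locally constant and $D(F,G)=0$. Otherwise we take $t^2=[G]_\Omega/[F]_\Omega$. In both cases
\[
|D(F,G)|\lesssim[F]_\Omega\|\nabla G\|_1+[G]_\Omega\|\nabla F\|_1 .
\]
It remains to put $F=f-g$ and $G=f+g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
We may assume that $\gamma$ is not constant. We first cut the curve at a suitable point. The function $|\gamma-\gamma_{[0,1]}|\mathbf 1_{[-1,2]}$ has integral at most $3[\gamma]$. By the weak type inequality for the uncentered maximal function, there is $x_0\in[0,1]$ such that
\[
\frac1{|I|}\int_I|\gamma-\gamma_{[0,1]}|\lesssim[\gamma]
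\]
for all closed intervals $I\ni x_0$ with $|I|\le1$. Letting $I$ shrink, we get $|\gamma(x_0)-\gamma_{[0,1]}|\lesssim[\gamma]$. After translating the parameter and the plane we may therefore assume that $x_0=0$, that $\gamma(0)=0$, and that $\int_I|\gamma|\lesssim[\gamma]\,|I|$ whenever $|I|\le1$ and $I$ contains an integer.

Let $u=\gamma\mathbf 1_{[0,1]}\in\Lip_c(\R,\R^2)$. On an interval that contains neither $0$ nor $1$, the function $u$ equals $\gamma$ or vanishes. On any other interval $I$ we have $\int_I|u|\lesssim[\gamma]\,|I|$. Hence $[u]\lesssim[\gamma]$, while $\|u'\|_1=\mathrm{length}(\gamma)$.

Take $w_0,\dots,w_n$ from Corollary~\ref{chain}, all supported in $(-R,R)$ with $R>1$. Define a Lipschitz map $W$ on the rectangle $[-R,R]\times[0,n]$ by
\[
W(x,t)=(i-t)\,w_{i-1}(x)+(t-i+1)\,w_i(x)\qquad(i-1\le t\le i).
\]
It vanishes on three sides of the rectangle and traces $\gamma$ on the fourth. So for $z$ off the curve, the degree of $W$ at $z$ has modulus $|\ind(\gamma,z)|$. For almost every $z$ this modulus is at most the number of preimages of $z$. By the area formula,
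\[
\int|\ind(\gamma,z)|\,dz\le\iint|\partial_tW|\,|\partial_xW|\le\sum_{i=1}^n\int|w_i-w_{i-1}|\big(|w_i'|+|w_{i-1}'|\big).
\]
Corollary~\ref{chain} completes the proof.
\end{proof}

We close this section with the substitute, announced in the introduction, for the false inequality $|u|_{H^{1/2}}^2\lesssim[u]\,\|\nabla u\|_1$. Here
\[
|u|^2_{H^{1/2}}=\iint\frac{|u(x)-u(y)|^2}{|x-y|^{d+1}}\,dx\,dy=c_d\int|\xi|\,|\widehat u(\xi)|^2\,d\xi .
\]

\begin{cor}\label{GN}
Every $u\in\Lip_c(\R^d)$ can be written as $u=b+v$ with
\[
\|b\|_\infty\lesssim[u],\qquad\|\nabla v\|_1\lesssim\|\nabla u\|_1,\qquad|v|^2_{H^{1/2}}\lesssim[u]\,\|\nabla u\|_1 .
\]
Consequently there is a constant $C_d$ such that
\[
\iint_{|u(x)-u(y)|>C_d[u]}\frac{|u(x)-u(y)|^2}{|x-y|^{d+1}}\,dx\,dy\lesssim[u]\,\|\nabla u\|_1 .
\]
\end{cor}

\begin{proof}
Let $v=\sum_jv_j$ and $e_j=2^{-j}\|v_j\|_1+\|\nabla v_j\|_1$. The first two bounds are contained in Proposition~\ref{decomp}. By part (2) of that proposition, $\|v_i\|_2^2\lesssim2^i[u]\,e_i$ and $\|\nabla v_j\|_2^2\lesssim2^{-j}[u]\,e_j$. Plancherel's theorem now gives
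\[
|v|^2_{H^{1/2}}\lesssim\sum_{i\le j}\|v_i\|_2\|\nabla v_j\|_2\lesssim[u]\sum_{i\le j}2^{(i-j)/2}\sqrt{e_ie_j}\lesssim[u]\sum_je_j\lesssim[u]\,\|\nabla u\|_1 .
\]
If $|u(x)-u(y)|>4\|b\|_\infty$, then $|u(x)-u(y)|\le2|v(x)-v(y)|$. This proves the last assertion.
\end{proof}

\section{Lower estimates}\label{sec:lower}

All our examples are obtained by spreading a plane loop along a strip. Fix $\psi\in C_c^\infty(\R^2)$ with $\psi(x)=x_2$ on $[-1,1]^2$. Let $\gamma=(\gamma_1,\gamma_2)$ be Lipschitz and let $a$ be smooth and real, both supported in $[-1,1]$. The signed area of $\gamma$ is
\[
A(\gamma)=\frac12\int\gamma\wedge\gamma'=\int\gamma_1\gamma_2' .
\]
The map $G(x)=a(x_2)\gamma(x_1)$ has Jacobian $aa'\,\gamma'\wedge\gamma$. Since $\int x_2aa'\,dx_2=-\frac12\|a\|_2^2$, we get
\begin{equation}\label{eq:strip}
\int\psi\,\det\nabla G=\|a\|_2^2\,A(\gamma).
\end{equation}
From now on $a$ is a fixed nonzero function of this kind with $0\le a\le1$. Constants may depend on $a$ and $\psi$.

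Formula \eqref{eq:strip} shows at once that our bounds have the correct order. Let $\gamma$ run $n$ times counterclockwise around a circle of radius $r$ through the origin. Then $A(\gamma)=\pi r^2n$, while $[G]\lesssim r$ and $\|\nabla G\|_1\lesssim rn$. So the two sides of \eqref{eq:main} are comparable for all $r>0$ and $n\ge1$. The same curves give comparable sides in Theorem~\ref{curve}.

Next we show that the second term in Theorem~\ref{main}(3) is necessary.

\begin{prop}\label{nolip}
There are maps $f^{(n)},g^{(n)}\in\Lip_c(\R^2,\R^2)$, supported in $[-1,1]^2$ and bounded in $W^{1,1}\cap L^\infty$, such that
\[
[f^{(n)}-g^{(n)}]+\|f^{(n)}-g^{(n)}\|_1\to0,\qquad\int\psi\,\big(\det\nabla f^{(n)}-\det\nabla g^{(n)}\big)\to\|a\|_2^2>0 .
\]
In particular, \eqref{eq:BN} fails for $N=2$.
\end{prop}

\begin{proof}
Let
\[
h_n(t)=\min\Big\{1,\ \frac1n\log_+\frac1{|t|}\Big\}.
\]
Let $k_n$ be the continuous function that vanishes outside $(0,1)$, equals $1$ at $e^{-n}$, and is affine on $[0,e^{-n}]$ and on $[e^{-n},1]$. Both functions take values in $[0,1]$ and have total variation $2$. We put
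\[
f^{(n)}(x)=a(x_2)\big(h_n(x_1),k_n(x_1)\big),\qquad g^{(n)}(x)=a(x_2)\big(0,k_n(x_1)\big).
\]
These maps are bounded in $W^{1,1}\cap L^\infty$, and $\det\nabla g^{(n)}=0$. Since $h_n=1$ on $[0,e^{-n}]$ and $\|h_n\|_1\le2/n$, we have $\int h_nk_n'=1+O(1/n)$. The second limit now follows from \eqref{eq:strip}.

The function $nh_n(x_1)$ is a truncation of $\log(1/|x_1|)\in\BMO(\R^2)$. Its seminorm and its mean over $[-4,4]^2$ are therefore bounded in $n$. We apply Lemma~\ref{cutoff} with $Q=[-1,1]^2$ and $\eta(x)=a(x_2)\tilde a(x_1)$, where $\tilde a$ is a fixed cutoff supported in $[-3,3]$ and equal to $1$ on $[-1,1]$. This gives $[a(x_2)h_n(x_1)]\lesssim1/n$. The $L^1$ norm of this function is also $O(1/n)$.
\end{proof}

By the John--Nirenberg inequality, functions in BMO are exponentially integrable. Our last example shows that neither this nor any stronger integrability condition could account for Theorem~\ref{main}.

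\begin{prop}
Let $\Phi:[0,\infty)\to[0,\infty)$ be increasing with $\Phi(0)=0$. There are smooth maps $g^{(n)}$ supported in $[-1,1]^2$ such that
\[
\|\nabla g^{(n)}\|_1\to0,\qquad\int\Phi\big(n|g^{(n)}|\big)\to0,\qquad\int\psi\,\det\nabla g^{(n)}\to\infty .
\]
\end{prop}

\begin{proof}
Fix a smooth loop $\gamma$ supported in $[-1,1]$ with $|\gamma|\le1$ and $A(\gamma)>0$. For $0<\varepsilon_n\le n^{-3}$ put
\[
g^{(n)}(x)=n^2\,a(n^3x_2)\,\gamma(x_1/\varepsilon_n).
\]
Then $\|\nabla g^{(n)}\|_1=O\big(n^2(n^{-3}+\varepsilon_n)\big)=O(1/n)$. The area $A$ is unchanged by reparametrization, so \eqref{eq:strip} gives
\[
\int\psi\,\det\nabla g^{(n)}=n\,\|a\|_2^2\,A(\gamma).
\]
Finally $\int\Phi(n|g^{(n)}|)\le4\varepsilon_n\Phi(n^3)$, which tends to zero if $\varepsilon_n$ is chosen small enough.
\end{proof}

\end{document}
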